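# Full Abstraction for Nondeterministic Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the coarsest precongruence that preserves trace distributions of nondeterministic Markov processes over standard Borel spaces. The processes may have internal actions, a continuum of labels and uncountable nondeterminism; we only ask that the transition relation be analytic. We show that this precongruence is decided by a single context, a random number generator, and is characterized by a modal logic with two probability quantifiers. Forward simulation is sound for it with no measurability assumption on the relation, and is complete for countably branching implementations. This extends the theorem of Lynch, Segala and Vaandrager to continuous state spaces. We then turn to the expectation of D'Argenio, Sánchez Terraf and Wolovick that state or traditional bisimilarity implies trace equivalence. It fails for both, even on a Borel process. It holds for both, in every context, once measures are compared on universally measurable sets instead of Borel sets.

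## 1 Introduction

Nondeterministic labeled Markov processes (NLMP) were introduced by D'Argenio et al. (2012) as the basis for a process theory of continuous probabilistic systems. Their stated goal is a semantic relation that abstracts from internal activity and allows composed systems to be verified against nondeterministic specifications. They define three bisimilarities (traditional, state and event), show that they differ, and expect one of the first two to imply equality of probabilistic traces. This raises a basic question: which relation is forced on us if we want to observe traces and to compose processes?

For countable probabilistic automata the answer is known. Inclusion of trace distributions is not preserved by parallel composition (Segala 1995), and Lynch et al. (2007) proved that the largest precongruence contained in it is probabilistic forward simulation. Modal logics interpreted on distributions were developed for discrete systems by Parma and Segala (2007) and Deng et al. (2008).

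Much less is known on continuous spaces. Cattani et al. (2005) studied measurable schedulers under composition, and Budde et al. (2014) gave NLMPs measurable labels and schedulers. Haesaert et al. (2017) showed that a simulation between Borel Markov decision processes transfers policies, provided that the relation, the matching actions and the couplings are all given measurably. Such assumptions are a real restriction, since bisimilarity need not be Borel even for countable branching (Sánchez Terraf 2017; see also Moroni and Sánchez Terraf 2026). We know of no earlier characterization of the precongruence on continuous spaces.

In this paper we give one for all processes with an analytic transition relation. Theorem 4.5 shows that trace inclusion in all contexts, trace inclusion in one fixed context, and preservation of the formulas of a modal logic are the same relation. There is no assumption of continuity, compactness, countable branching or absence of divergence.

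We next derive proof methods. Every forward simulation, measurable or not, is sound (Theorem 5.1). If the implementation is countably branching, forward simulations are also complete, whatever the specification (Theorem 5.2). State and traditional bisimulations, strong or weak, are sound when they are defined through *universally measurable* closed sets (Theorem 5.4). With the original Borel definition, a traditional bisimulation equivalence is sound if it is analytic (Corollary 5.5), but a coanalytic one can relate two states from which the same trace property has maximal probabilities 1 and 0 (Theorem 6.3). This refutes the expectation above.

Several ideas come from earlier work. Our context is a continuous form of Segala's principal context, and reading a simulation off conditional distributions is the method of Lynch et al. (2007). The translation of formulas into experiments follows Deng et al. (2008), and probability quantifiers go back to Keisler (1985). The sampling step in Lemma 4.4 is the one used by Haesaert et al. (2017). Coanalytic inductive definitions were applied to stochastic control by Maitra et al. (1991). Couplings along *measurable* equivalence relations are studied by Jaffe (2022); Lemma 5.3 has to deal with an arbitrary relation.

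## 2 Fundamentals and Background

### 2.1 Measure theory

All spaces are standard Borel, and so is the space $\Delta(X)$ of probability measures on $X$. A *kernel* is a Borel map $X\to\Delta(Y)$. We write $\mathrm{Leb}$ for Lebesgue measure on $[0,1]$. A set is *analytic* if it is a Borel image of a Borel set. Analytic sets are universally measurable.

An arbitrary set is *$\mu$-thick* if its outer $\mu$-measure is 1. For an analytic set this just means measure 1.

We use the following standard facts (Kechris 1995; Bertsekas and Shreve 1978, Ch. 7; Kallenberg 2002).

- **(F1)** If $G\subseteq X\times Y$ is analytic, so is $\{(x,\mu)\mid \mu(G_x)=1\}$.
- **(F2)** If $G\subseteq X\times Y$ is analytic and $G_x\neq\varnothing$ for $\mu$-a.e. $x$, some Borel $f$ satisfies $(x,f(x))\in G$ for $\mu$-a.e. $x$.
- **(F3)** Conditional distributions can be chosen jointly Borel in the measure and the conditioning value.
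- **(F4)** For every kernel $\kappa:X\to\Delta(Y)$ there is a Borel $f_\kappa:X\times[0,1]\to Y$ such that $f_\kappa(x,\cdot)$ maps $\mathrm{Leb}$ to $\kappa(x)$.
- **(F5)** Preimages of universally measurable sets under universally measurable maps are universally measurable.

A *coupling* of $\mu$ and $\nu$ is a measure on the product with these marginals. The next result is a case of Kellerer's (1984) duality theorem; see also Haydon and Shulman (1996).

**Theorem 2.1.** *Let $\mu\in\Delta(X)$ and $\nu\in\Delta(Y)$, and let $H\subseteq X\times Y$ be analytic. If $H$ is null for every coupling of $\mu$ and $\nu$, there are Borel sets $A,B$ with $\mu(A)=\nu(B)=1$ and $H\cap(A\times B)=\varnothing$.*

### 2.2 Fixed points

Let $\Phi$ be a monotone operator on the subsets of a space $Z$. Put $\Phi^0=Z$ and $\Phi^{\alpha+1}=\Phi(\Phi^\alpha)$, and take intersections at limit ordinals. The greatest fixed point $\Phi^\infty$ is the union of all sets $G$ with $G\subseteq\Phi(G)$.

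We call $\Phi$ *analytic* if $\{(y,z)\mid z\in\Phi(G_y)\}$ is analytic for every space $Y$ and every analytic $G\subseteq Y\times Z$. The following is the theorem on monotone coanalytic inductions, stated for complements (Moschovakis 2009, 7C.8; see also Cenzer and Mauldin 1980).

**Theorem 2.2.** *If $\Phi$ is monotone and analytic, then $\Phi^\infty$ is analytic and $\Phi^\infty=\bigcap_{\alpha<\omega_1}\Phi^\alpha$.*

## 3 Processes, Runs and Contexts

### 3.1 The model

Given a space $L$ of labels, let $L_\tau=L\cup\{\tau\}$, where $\tau\notin L$ is the internal action.

**Definition 3.1.** *A* process *is a triple $\mathbf S=(S,L,T)$, where $T\subseteq S\times L_\tau\times\Delta(S)$ is analytic and contains all* idle *transitions $(x,\tau,\delta_x)$. We write $x\xrightarrow{a}\mu$, or $\mu\in T_a(x)$, when $(x,a,\mu)\in T$.*

Idle transitions are the way in which a scheduler stops. The definition covers Borel Markov decision processes, as well as NLMPs on standard Borel spaces whose transition relation is analytic.

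An NLMP must have Borel sets $T_a(x)$, and $\{x\mid T_a(x)\cap\xi\ne\varnothing\}$ must be Borel for every Borel $\xi$. We do not require this, because composition destroys it. For example, synchronize $T_a(x)=\{\delta_x\}$ with a state that may move to any $\delta_y$. The result hits $\{\delta_{(x,y)}\mid (x,y)\in B\}$ exactly on the projection of $B$. On the other hand, some joint measurability of $T$ is indispensable (Sec. 6.3).

### 3.2 Runs and weak transitions

A *history* is a finite sequence $x_0\,a_1\,\mu_1\,x_1\cdots a_n\,\mu_n\,x_n$. A *scheduler* is a kernel $\sigma$ from histories to $L_\tau\times\Delta(S)$ such that $\sigma(h)$ is concentrated on the transitions of the last state of $h$. Together with an initial measure $\nu$, it determines the law of an infinite sequence $X_0\,A_1\,M_1\,X_1\cdots$. We call this law a *run from $\nu$*.

A law is a run if and only if, for every $n\geq1$:

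- **(R1)** $(X_{n-1},A_n,M_n)\in T$ almost surely;
- **(R2)** given $X_0,\dots,A_n,M_n$, the state $X_n$ has law $M_n$.

Indeed, disintegrating such a law gives a kernel that is concentrated on transitions outside a Borel null set of histories, and on that set we let it idle. Condition (R2) survives when information is forgotten. Hence schedulers with private memory and private randomness produce no new runs.

A *finite run* is defined in the same way from a scheduler that may also halt, and does so almost surely. Equivalently, it is a law on histories that satisfies (R1) and (R2) on the event that there is an $n$-th step.

The *trace* of a sequence is its finite or infinite word of labels other than $\tau$. We write $\mathrm{Tr}(\nu)$ for the set of laws of the traces of runs from $\nu$, and $\mathrm{Tr}(x)$ for $\mathrm{Tr}(\delta_x)$. If $\pi$ is a law on traces, $a\cdot\pi$ is obtained by prefixing $a$, with $\tau\cdot\pi=\pi$.

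**Definition 3.2.** *There is a* weak transition *$\nu\overset{a}{\Rightarrow}\nu'$ if some finite run from $\nu$ has trace $a$ almost surely (the empty trace if $a=\tau$) and its last state has law $\nu'$.*

**Lemma 3.1.**

1. *The sets of runs, of finite runs and of weak transitions $(\nu,a,\nu')$ are analytic.*
2. *Let $\nu\overset{a}{\Rightarrow}\nu'$. If $\nu'\overset{\tau}{\Rightarrow}\nu''$, then $\nu\overset{a}{\Rightarrow}\nu''$. If $\pi\in\mathrm{Tr}(\nu')$, then $a\cdot\pi\in\mathrm{Tr}(\nu)$.*
3. *If $(\nu_i,\pi_i)$ is a Borel family with $\pi_i\in\mathrm{Tr}(\nu_i)$ for $m$-a.e. $i$, then $\int\pi_i\,dm\in\mathrm{Tr}(\int\nu_i\,dm)$.*
4. *Let $N$ be an almost surely finite stopping time of a run, and let $Z$ be a Borel function of the history up to $N$. The law of that history is a finite run. For almost every $z$, the conditional law given $Z=z$ of the sequence from $X_N$ on is a run.*

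*Proof.* Condition (R2) is equivalent to countably many identities
$$\mathbb E\big[g(X_0,\dots,A_n,M_n)\,\big(1_B(X_n)-M_n(B)\big)\big]=0,$$
with $g$ bounded and Borel. For finite runs the expectation is restricted to histories with at least $n$ steps. These identities are Borel and linear in the law, and (R1) is analytic by (F1). This gives 1.

For 2, start the second scheduler when the first one halts. For 3, select witnessing runs by (F2) and integrate them.

For 4, the identities for the stopped history hold because $\{N\ge n\}$ depends only on the first $n-1$ steps. Splitting over the events $\{N=k\}$ shows that the identities hold for the shifted sequence, even with an additional bounded factor $f(Z)$. Each of them therefore holds conditionally on $Z=z$ for almost every $z$, and so does (R1). □

### 3.3 Composition and refinement

Let $\mathbf S$ and $\mathbf C$ be processes whose label sets $L$ and $L'$ are Borel subsets of a common space. Their *parallel composition* $\mathbf S\|\mathbf C$ has labels $L\cup L'$. It has a transition $(x,y)\xrightarrow{\ell}\mu\otimes\rho$ in the following cases:

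- $\ell\in L\cap L'$, $x\xrightarrow{\ell}\mu$ and $y\xrightarrow{\ell}\rho$;
- $\ell\notin L'$, $x\xrightarrow{\ell}\mu$ and $\rho=\delta_y$;
- $\ell\notin L$, $\mu=\delta_x$ and $y\xrightarrow{\ell}\rho$.

This is again a process. From now on, $s$ and $t$ are states of processes $\mathbf S$ and $\mathbf S'$ with the same label set $L$.

**Definition 3.3.** *We say that $s$* refines *$t$, written $s\sqsubseteq t$, if $\mathrm{Tr}(s,c)\subseteq\mathrm{Tr}(t,c)$ for every process $\mathbf C$ and every state $c$ of $\mathbf C$.*

Composition is associative and commutative, and the one-state process without labels is a unit. Hence $\sqsubseteq$ is the largest relation that implies inclusion of trace distributions and is preserved by composition.

One context will be enough.

**Definition 3.4.** *The process $\mathbf U$ has states $\{*\}\cup[0,1]$ and labels disjoint from $L$. Besides idling, its transitions are, for $u\in[0,1]$,*
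$$*\xrightarrow{\mathsf{say}(u)}\delta_*,\qquad *\xrightarrow{\mathsf{toss}}\mathrm{Leb},\qquad u\xrightarrow{\mathsf{out}(u)}\delta_* .$$

A number emitted by $\mathsf{say}$ is chosen by the scheduler and may depend on the state of the other component. A number emitted by $\mathsf{out}$ is independent of everything that happened before the toss.

## 4 A Logic for Refinement

The logic has one quantifier for each of these two kinds of randomness. Every formula has a parameter, ranging over a space $P$. The formulas over $P$ are
$$\varphi\;\equiv\;\top\;\mid\;\textstyle\bigwedge_{i\in I}\varphi_i\;\mid\;\langle a\rangle\varphi\;\mid\;\forall_\kappa\psi\;\mid\;\oplus_\kappa\psi .$$
Here $I$ is countable and nonempty, $a:P\to L_\tau$ is Borel, $\kappa:P\to\Delta(Q)$ is a kernel, and $\psi$ is a formula over $Q$.

For $\Theta\in\Delta(Q\times\Delta(S))$, let $\bar\Theta=\int\nu\,\Theta(dq,d\nu)$. For arbitrary sets $G\subseteq P\times\Delta(S)$ and $H\subseteq Q\times\Delta(S)$, define
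$$\begin{aligned}
\langle a\rangle G&=\{(p,\nu)\mid \nu\overset{a(p)}{\Longrightarrow}\nu'\text{ for some }\nu'\text{ with }(p,\nu')\in G\},\\
\forall_\kappa H&=\{(p,\nu)\mid \{q\mid(q,\nu)\in H\}\text{ is }\kappa(p)\text{-thick}\},\\
\oplus_\kappa H&=\{(p,\nu)\mid \nu\overset{\tau}{\Rightarrow}\bar\Theta\text{ for some }\Theta\text{ with first marginal }\kappa(p)\text{ for which }H\text{ is thick}\}.
\end{aligned}$$
The semantics $[\![\varphi]\!]\subseteq P\times\Delta(S)$ is given by these operators, with $\top$ the whole space and $\bigwedge$ intersection. We write $\nu\models\varphi(p)$ for $(p,\nu)\in[\![\varphi]\!]$, and $x\models\varphi(p)$ for $\delta_x\models\varphi(p)$.

Thus $\forall_\kappa$ asks one measure to satisfy almost every instance of $\psi$. The quantifier $\oplus_\kappa$ asks that the measure, after internal steps, split into pieces that satisfy one instance each.

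**Lemma 4.1.** *The three operators are monotone and preserve analytic sets, also in the presence of an additional parameter. In particular, every $[\![\varphi]\!]$ is analytic.*

*Proof.* Monotonicity is clear. The rest follows from (F1), Lemma 3.1(1) and the closure of analytic sets under projections and countable intersections. □

### 4.1 Formulas as trace distributions

**Lemma 4.2.** *For every formula $\varphi$ there is a Borel map $p\mapsto\pi_{\varphi,p}$ such that, for every process $\mathbf S$ with labels $L$ and every $\nu\in\Delta(S)$,*
$$\nu\models\varphi(p)\iff\pi_{\varphi,p}\in\mathrm{Tr}(\nu\otimes\delta_*)\ \text{ in }\mathbf S\|\mathbf U .$$

*Proof.* Identify every parameter space with a Borel subset of $[0,1]$. For a conjunction, fix a Borel map $i:[0,1]\to I$ that takes every value with positive measure. Let $\pi_{\top,p}$ be concentrated on the empty trace, and put
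$$\begin{aligned}
\pi_{\langle a\rangle\varphi,p}&=a(p)\cdot\pi_{\varphi,p},&
\pi_{\oplus_\kappa\psi,p}&=\textstyle\int\mathsf{say}(q)\cdot\pi_{\psi,q}\ \kappa(p)(dq),\\
\pi_{\forall_\kappa\psi,p}&=\mathsf{toss}\cdot\textstyle\int\mathsf{out}(u)\cdot\pi_{\psi,f_\kappa(p,u)}\,du,\quad&
\pi_{\bigwedge\varphi_i,p}&=\mathsf{toss}\cdot\textstyle\int\mathsf{out}(u)\cdot\pi_{\varphi_{i(u)},p}\,du .
\end{aligned}$$

Write $\nu^*=\nu\otimes\delta_*$. A finite run of $\mathbf S$ gives one of $\mathbf S\|\mathbf U$ in which $\mathbf U$ does not move. Conversely, the first component of a finite run of $\mathbf S\|\mathbf U$ is a finite run of $\mathbf S$, the moves of $\mathbf U$ becoming idle steps. The state of $\mathbf U$ changes only at its own visible steps. We argue by induction on the formula, the case $\top$ being trivial.

*Case $\langle a\rangle\varphi$.* From left to right, use the induction hypothesis and Lemma 3.1(2). The converse is immediate if $a(p)=\tau$. Otherwise, apply Lemma 3.1(4) at the first visible step. This gives $\nu'$ with $\nu\overset{a(p)}{\Longrightarrow}\nu'$ and $\pi_{\varphi,p}\in\mathrm{Tr}((\nu')^*)$, so $\nu'\models\varphi(p)$.

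*Case $\oplus_\kappa\psi$.* Let $\Theta$ witness the formula. For $\Theta$-a.e. $(q,\nu')$ we have $\mathsf{say}(q)\cdot\pi_{\psi,q}\in\mathrm{Tr}((\nu')^*)$. By Lemma 3.1(3) the required law is in $\mathrm{Tr}(\bar\Theta^*)$, and by Lemma 3.1(2) it is in $\mathrm{Tr}(\nu^*)$.

Conversely, take a run with this trace law and apply Lemma 3.1(4) at the first visible step, conditioning on its label $\mathsf{say}(q)$. The state at that time has conditional law $\nu_q^*$, where $\nu\overset{\tau}{\Rightarrow}\int\nu_q\,\kappa(p)(dq)$ and $\pi_{\psi,q}\in\mathrm{Tr}(\nu_q^*)$ for a.e. $q$. By induction, the law of $(q,\nu_q)$ witnesses the formula.

*Cases $\forall_\kappa\psi$ and $\bigwedge\varphi_i$.* The trace law has the form $\pi=\mathsf{toss}\cdot\int\mathsf{out}(u)\cdot\pi_u\,du$. By induction, $\nu$ satisfies the formula if and only if $\pi_u\in\mathrm{Tr}(\nu^*)$ for a.e. $u$. If this holds, then $\mathsf{out}(u)\cdot\pi_u\in\mathrm{Tr}(\nu\otimes\delta_u)$ for a.e. $u$. Parts 3 and 2 of Lemma 3.1 then give $\pi\in\mathrm{Tr}(\nu^*)$.

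Conversely, take a run from $\nu^*$ with trace law $\pi$. By (R2), the state just after the toss has law $\nu'\otimes\mathrm{Leb}$, where $\nu\overset{\tau}{\Rightarrow}\nu'$. Condition on the tossed number $u$, which is necessarily the number in the next visible label. Lemma 3.1(4) gives $\mathsf{out}(u)\cdot\pi_u\in\mathrm{Tr}(\nu'\otimes\delta_u)$ for a.e. $u$. Applying it again at the step $\mathsf{out}(u)$ gives $\nu_u$ with $\nu'\overset{\tau}{\Rightarrow}\nu_u$ and $\pi_u\in\mathrm{Tr}(\nu_u^*)$. By Lemma 3.1(2), $\pi_u\in\mathrm{Tr}(\nu^*)$. □

### 4.2 Schedulers as tests

Formulas are well-founded, while runs are infinite. The following notion connects the two.

**Definition 4.1.** *A* test *consists of a space $P$ of* positions, *a space $Q$ of* challenges, *kernels $\kappa:P\to\Delta(Q)$ and $\lambda:Q\to\Delta(P)$, and a Borel map $a:Q\to L_\tau$. On each process it induces the operator $\Phi=\forall_\kappa\langle a\rangle\oplus_\lambda$. A state $x$* passes *the test at $p$ if $(p,\delta_x)\in\Phi^\infty$.*

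A *response of $\nu$ to $q$ in $G$* is a pair $(r,\Theta)$, where $\Theta\in\Delta(P\times\Delta(S))$ has first marginal $\lambda(q)$, the set $G$ is $\Theta$-thick, and $r$ is a finite run witnessing $\nu\overset{a(q)}{\Longrightarrow}\bar\Theta$. By Lemma 3.1(2), $(p,\nu)\in\Phi(G)$ if and only if $\nu$ has a response in $G$ to a $\kappa(p)$-thick set of challenges.

**Lemma 4.3.** *For every test, $\Phi^\infty$ is analytic. There are formulas $\varphi_\alpha$, $\alpha<\omega_1$, such that a state $x$ of any process passes the test at $p$ if and only if $x\models\varphi_\alpha(p)$ for all $\alpha$.*

*Proof.* Let $\varphi_0=\top$ and $\varphi_{\alpha+1}=\forall_\kappa\langle a\rangle\oplus_\lambda\varphi_\alpha$, and take conjunctions at limits. Then $[\![\varphi_\alpha]\!]=\Phi^\alpha$. By Lemma 4.1, Theorem 2.2 applies. □

Let $\sigma$ be a scheduler of $\mathbf S\|\mathbf C$ and $c$ a state of $\mathbf C$. We define the *test of $(\sigma,c)$* as follows.

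- A position $p$ is a history of $\mathbf S\|\mathbf C$ in which the $\mathbf C$-component of the last state is omitted. Let $x(p)$ be its last $\mathbf S$-state. Let $\rho(p)$ be the $\mathbf C$-marginal of its last measure, or $\delta_c$ if $p$ has no steps.
- A challenge is a triple $q=(h,\ell,M)$ of a history, a label and a measure. Let $\mu_q$ and $\rho_q$ be the marginals of $M$. Put $a(q)=\ell$ if $\ell\in L$, and $a(q)=\tau$ otherwise.
- To sample $\kappa(p)$, draw $y$ from $\rho(p)$, complete $p$ to the history $h=(p,y)$, and draw $(\ell,M)$ from $\sigma(h)$.
- To sample $\lambda(q)$, draw $x'$ from $\mu_q$ and form the position $(q,x')$.

Omitting the state of $\mathbf C$ puts the randomness of the context under $\forall$, while that of $\mathbf S$ falls under $\oplus$.

By the definition of composition, for every $p$,
$$x(p)\xrightarrow{a(q)}\mu_q\qquad\text{for }\kappa(p)\text{-a.e. }q.\tag{1}$$
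Let $p_0$ be the position consisting of $s$ alone. Transitions of $\mathbf S\|\mathbf C$ lead to product measures. Hence the successive positions of the run of $\sigma$ from $(s,c)$ form the Markov chain that starts at $p_0$ and applies $\kappa$ and then $\lambda$ at each step.

**Lemma 4.4.** *If $t$ passes the test of $(\sigma,c)$ at $p_0$, then the trace law of $\sigma$ from $(s,c)$ belongs to $\mathrm{Tr}(t,c)$.*

*Proof.* Let $G=\Phi^\infty$, computed in $\mathbf S'$. It is analytic and $G=\Phi(G)$. We build a scheduler of $\mathbf S'\|\mathbf C$ that works in rounds. Before round $n$, its private memory is $m_n=(p_0,\nu_0,\dots,p_n,\nu_n)$, and it maintains this invariant:

> Almost surely $(p_n,\nu_n)\in G$. Given $m_n$, the current state $(X,Y)$ has law $\nu_n\otimes\rho(p_n)$.

The invariant holds initially with $\nu_0=\delta_t$. A round has three stages.

*Choosing a challenge.* Draw $(\ell,M)$ from $\sigma(p_n,Y)$ and let $q=((p_n,Y),\ell,M)$. Given $m_n$, the challenge $q$ has law $\kappa(p_n)$ and is independent of $X$. Being a response in $G$ is an analytic condition, so almost surely $\nu_n$ has a response to $q$. By (F2), applied to the law of $(\nu_n,q)$, we choose a response $(r,\Theta)$ as a Borel function of $(\nu_n,q)$.

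*Moving.* Starting from $X$, execute in $\mathbf S'$ the halting scheduler that (F3) associates with $r$, without looking at $\mathbf C$. If $\ell\in L$, let $\mathbf C$ move to $\rho_q$ at the unique visible step of $r$. This is a synchronization if $\ell$ is shared, and otherwise $\rho_q=\delta_Y$. If $\ell\notin L$, then $r$ has no visible step, and we let $\mathbf C$ move to $\rho_q$ in one more step, labeled $\ell$. Given $(m_n,q)$, the resulting state $(X',Y')$ has law $\bar\Theta\otimes\rho_q$.

*Updating the memory.* The measure $\Theta(dp,d\nu)\,\nu(dx)$ has last marginal $\bar\Theta$. Draw $(p_{n+1},\nu_{n+1})$ from its conditional distribution given $x=X'$. Given $(m_n,q)$, this pair has law $\Theta$, so it lies in $G$ almost surely. Given the pair as well, $(X',Y')$ has law $\nu_{n+1}\otimes\rho_q$. Since $p_{n+1}$ has law $\lambda(q)$, it determines $q$ and satisfies $\rho(p_{n+1})=\rho_q$. The invariant is restored.

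Every round has at least one step and almost surely finitely many, so we obtain a run from $(t,c)$. The visible part of a round is that of its label $\ell$. Moreover, $(p_n)$ is the Markov chain described before the lemma. Hence the labels $\ell$ have the same joint law as the labels of the run of $\sigma$. □

We can now prove the main theorem.

**Theorem 4.5.** *The following are equivalent.*

1. *$s\sqsubseteq t$.*
2. *$\mathrm{Tr}(s,*)\subseteq\mathrm{Tr}(t,*)$ in the context $\mathbf U$.*
3. *For every formula $\varphi$ and parameter $p$, if $s\models\varphi(p)$ then $t\models\varphi(p)$.*
4. *For every test and position $p$, if $s$ passes at $p$ then so does $t$.*

*Proof.* The implication 1 ⇒ 2 is trivial, 2 ⇒ 3 follows from Lemma 4.2, and 3 ⇒ 4 follows from Lemma 4.3.

For 4 ⇒ 1, consider the test of any $(\sigma,c)$ and let $G=\{(p,\delta_{x(p)})\mid p\in P\}$. The transition (1), together with the law of $((q,x'),\delta_{x'})$ for $x'$ drawn from $\mu_q$, is a response of $\delta_{x(p)}$ to $q$ in $G$. So $G\subseteq\Phi(G)$ in $\mathbf S$, and $s$ passes at $p_0$. Then $t$ passes too, and Lemma 4.4 applies. □

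## 5 Simulations and Bisimulations

In this section we obtain local proof methods for $\sqsubseteq$. The relations involved need not be measurable. For each scheduler, they will be absorbed into an analytic fixed point, where measurable choices can be made.

### 5.1 Forward simulation

**Definition 5.1.** *A set $R\subseteq S\times\Delta(S')$ is a* forward simulation *if, whenever $x\,R\,\nu$ and $x\xrightarrow{a}\mu$, there is $\Theta\in\Delta(S\times\Delta(S'))$ with first marginal $\mu$ such that $R$ is $\Theta$-thick and $\nu\overset{a}{\Rightarrow}\bar\Theta$.*

This is Segala's definition, with $\Theta$ in the role of the weight function.

**Theorem 5.1.** *If $R$ is any forward simulation and $s\,R\,\delta_t$, then $s\sqsubseteq t$.*

*Proof.* Consider the test of any $(\sigma,c)$, and let $G=\{(p,\nu)\mid x(p)\,R\,\nu\}$. Let $(p,\nu)\in G$ and let $q$ satisfy (1). Take the measure $\Theta$ that matches this transition, and let $\Theta'$ be its image under $(x',\nu')\mapsto((q,x'),\nu')$.

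This map sends $R$ into $G$, so $G$ is $\Theta'$-thick. The first marginal of $\Theta'$ is $\lambda(q)$, and $\bar\Theta'=\bar\Theta$. Thus $G\subseteq\Phi(G)$, so $t$ passes at $p_0$ and Lemma 4.4 applies. □

Call $\mathbf S$ *countably branching* if $T$ is Borel and every state has countably many transitions in total. The states and the measures may still be continuous.

**Theorem 5.2.** *Let $\mathbf S$ be countably branching and let $\mathbf S'$ be any process. Then $s\sqsubseteq t$ if and only if $s\,R\,\delta_t$ for some forward simulation $R$. The largest forward simulation is analytic.*

*Proof.* By the Lusin–Novikov theorem there are Borel maps $x\mapsto(a_n(x),\mu_n(x))$, $n\ge1$, that enumerate the transitions of $x$. Consider the test with $P=S$, challenges $(x,n)$, and
$$\kappa(x)=\textstyle\sum_n2^{-n}\delta_{(x,n)},\qquad a(x,n)=a_n(x),\qquad\lambda(x,n)=\mu_n(x).$$
A set $R$ satisfies $R\subseteq\Phi(R)$ exactly when it is a forward simulation. So the largest one is $\Phi^\infty$, which is analytic.

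The set $\{(x,\delta_x)\mid x\in S\}$ is a forward simulation from $\mathbf S$ to itself, so $s$ passes at position $s$. If $s\sqsubseteq t$, then $t$ passes there by Theorem 4.5; that is, $(s,\delta_t)\in\Phi^\infty$. The converse is Theorem 5.1. □

### 5.2 Completed bisimulations

Let $R$ be a symmetric relation on the states of one process. (Two processes can be compared in their disjoint union.) A set is *$R$-closed* if it contains every state related to one of its members.

D'Argenio et al. (2012) identify two measures when they agree on the $R$-closed Borel sets. They call $R$ a *traditional bisimulation* if related states match each other's transitions up to this identification. We use a finer identification: we write $\mu\approx_R\nu$ if $\mu$ and $\nu$ agree on all $R$-closed *universally measurable* sets.

To treat strong and weak bisimulations together, fix an analytic set $E$ with
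$$T\subseteq E\subseteq\{(x,a,\mu)\mid\delta_x\overset{a}{\Rightarrow}\mu\}.$$
The smallest choice gives the strong notions. The largest gives the weak ones, in which weak transitions are matched by weak transitions.

**Definition 5.2.** *A symmetric relation $R$ is a* completed state bisimulation *if $x\,R\,y$ implies*
$$E_a(x)\cap\xi\neq\varnothing\iff E_a(y)\cap\xi\neq\varnothing$$
*for all $a\in L_\tau$ and all analytic $\approx_R$-closed $\xi\subseteq\Delta(S)$. It is a* completed traditional bisimulation *if, whenever $x\,R\,y$ and $\mu\in E_a(x)$, there is $\nu\in E_a(y)$ with $\mu\approx_R\nu$.*

Clearly the second notion implies the first. Neither provides a coupling along $R$. The next lemma is the substitute: couplings along an analytic relation that respects $R$ can be moved between equivalent measures.

**Lemma 5.3.** *Let $R$ be any symmetric relation on $S$, and let $F\subseteq P\times S$ be analytic with $R$-closed sections $F_p$. If $\theta\in\Delta(P)$ and $\nu\in\Delta(S)$ have a coupling concentrated on $F$, and $\nu\approx_R\nu'$, then so do $\theta$ and $\nu'$.*

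*Proof.* Let $\gamma$ be the given coupling, and let $\mathcal I$ be the $\sigma$-algebra of $R$-closed universally measurable sets. The measure algebra of $\nu+\nu'$ is separable. Hence there are $D_0,D_1,\ldots\in\mathcal I$ that generate $\mathcal I$ modulo $(\nu+\nu')$-null sets.

Let $z(x)=(1_{D_n}(x))_n$. This map is universally measurable and takes equal values on related states. It is Borel on some Borel set $S_0$ of full measure for both $\nu$ and $\nu'$. Define the analytic set
$$H=\{((p,x),y)\mid (p,y)\in F,\ \ x,y\in S_0,\ \ z(x)=z(y)\}.$$

Call a measure *admissible* if it is concentrated on $H$ and its two marginals are bounded by $\gamma$ and $\nu'$. Starting from zero, repeatedly add a measure that keeps the sum admissible and has at least half the supremum of the possible masses. These masses tend to zero. The total sum is therefore an admissible $\eta$ to which nothing can be added.

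Let $\gamma_1$ and $\nu_1'$ be what remains of $\gamma$ and $\nu'$ after subtracting the marginals of $\eta$. They have the same mass $r$. It suffices to show that $r=0$, since then the $(p,y)$-marginal of $\eta$ is the required coupling.

Let $\nu_1$ be the $S$-marginal of $\gamma_1$. The measures $\nu$ and $\nu'$ have the same image under $z$, and so do the $x$- and $y$-marginals of $\eta$. Therefore $\nu_1$ and $\nu_1'$ have the same image under $z$. Both are bounded by $\nu+\nu'$, so by the choice of the $D_n$,
$$\nu_1\text{ and }\nu_1'\text{ agree on }\mathcal I.\tag{2}$$

Suppose that $r>0$. No coupling of $\gamma_1/r$ and $\nu_1'/r$ charges $H$, since otherwise $r$ times its restriction to $H$ could be added to $\eta$. Theorem 2.1 gives Borel sets $A$ and $B$, of full measure for $\gamma_1$ and $\nu_1'$ respectively, with $H\cap(A\times B)=\varnothing$. We may assume that $A\subseteq F\cap(P\times S_0)$ and $B\subseteq S_0$. Put
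$$D=\{y\mid\exists(p,x)\in A:\ (p,y)\in F\text{ and }z(x)=z(y)\}.$$

The set $D$ is $R$-closed. It is the preimage of an analytic set under $y\mapsto(y,z(y))$, so $D\in\mathcal I$ by (F5). It contains $x$ whenever $(p,x)\in A$, so $\nu_1(D)=r$. It is disjoint from $B$, so $\nu_1'(D)=0$. This contradicts (2). □

**Theorem 5.4.** *If $R$ is any completed state or traditional bisimulation and $s\,R\,t$, then $s$ and $t$ have the same trace distributions in every context.*

*Proof.* By symmetry it suffices to prove $s\sqsubseteq t$. Consider the test of any $(\sigma,c)$. For $F\subseteq P\times S$, let $\xi_q(F)$ be the set of $\nu$ such that $F$ is thick for some coupling of $\lambda(q)$ and $\nu$. Define
$$\Psi(F)=\big\{(p,y)\ \big|\ \{q\mid E_{a(q)}(y)\cap\xi_q(F)\ne\varnothing\}\text{ is }\kappa(p)\text{-thick}\big\}.$$
This operator is monotone, and it is analytic by (F1).

We claim that $\Psi^\alpha$ has $R$-closed sections for every $\alpha<\omega_1$. This is clear at $0$ and at limits. If it holds for the analytic set $\Psi^\alpha$, then every $\xi_q(\Psi^\alpha)$ is analytic, and it is $\approx_R$-closed by Lemma 5.3. Definition 5.2 then gives the claim for $\Psi^{\alpha+1}$. By Theorem 2.2, $\Psi^\infty$ has $R$-closed sections as well.

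By (1) and $T\subseteq E$, the set $\{(p,x(p))\mid p\in P\}$ is contained in its image under $\Psi$. So $(p_0,s)\in\Psi^\infty$, and hence $(p_0,t)\in\Psi^\infty$.

Finally, let $G=\{(p,\delta_y)\mid(p,y)\in\Psi^\infty\}$. The members of $E$ are weak transitions. Hence the map $(p',y')\mapsto(p',\delta_{y'})$ turns the couplings in the definition of $\Psi$ into responses in $G$. Thus $G\subseteq\Phi(G)$, so $t$ passes at $p_0$ and Lemma 4.4 applies. □

For analytic relations the Borel sets are enough, and only single steps need to be matched.

**Corollary 5.5.** *Let $R$ be an analytic equivalence relation. Suppose that whenever $x\,R\,y$ and $x\xrightarrow{a}\mu$, there is a weak transition $\delta_y\overset{a}{\Rightarrow}\nu$ such that $\mu$ and $\nu$ agree on the $R$-closed Borel sets. Then related states have the same trace distributions in every context.*

*Proof.* Take such $\mu$ and $\nu$, and an $R$-closed universally measurable set $D$. Choose Borel sets $A\subseteq D$ and $B\subseteq S\setminus D$ whose union has full measure for both. Their $R$-saturations are disjoint and analytic, so an $R$-closed Borel set separates them (Kechris 1995, 14.14). That set differs from $D$ by a null set. Hence $\mu\approx_R\nu$.

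Apply Lemma 5.3 to $F=R$ and the diagonal coupling of $\mu$ with itself. It gives a coupling of $\mu$ and $\nu$ concentrated on $R$. So $\{(x,\delta_y)\mid x\,R\,y\}$ is a forward simulation, and Theorem 5.1 applies. □

## 6 Counterexamples

We now show that countable branching in Theorem 5.2, completion in Theorem 5.4, and the joint measurability of $T$ cannot be dropped. Idle transitions are left implicit, and $\bot$ is a state with no other transitions.

### 6.1 Refinement ≠ Forward Similarity

For $y,z\in\mathbb N^{\mathbb N}$, write $y\le^*z$ if $y(n)\le z(n)$ for all but finitely many $n$. Take $L=\{a\}\cup\mathbb N^{\mathbb N}$ and, for all $y$ and $z$, the transitions
$$s\xrightarrow{a}\delta_{s'},\qquad s'\xrightarrow{y}\delta_\bot,\qquad t\xrightarrow{a}\delta_{t_z},\qquad t_z\xrightarrow{y}\delta_\bot\ \text{ if }y\le^*z.$$

**Theorem 6.1.** *Here $s\sqsubseteq t$, but no forward simulation relates $s$ to $\delta_t$.*

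*Proof.* By the Borel–Cantelli lemma, every finite measure on $\mathbb N^{\mathbb N}$ is concentrated on a set $\{y\mid y\le^*z\}$. A run from $(s,c)$ uses at most one label $y$. Choose $z$ that bounds this label almost surely, and replace $s,s'$ by $t,t_z$. The result is a run from $(t,c)$ with the same trace law.

A forward simulation relating $s$ to $\delta_t$ would relate $s'$ to some measure $\nu$ on the states $t_z$. Choose $z_0$ with $z\le^*z_0$ for $\nu$-a.e. $t_z$. Then $\nu$ cannot match the label $z_0+1$. □

### 6.2 Traditional Bisimilarity Does Not Preserve Traces

Let $K=2^{\mathbb N}$ with the fair-coin measure $m$, and fix a Borel injection $j:\mathbb N^{\mathbb N}\to K$. A *code* is a pair $d=(e,v)$, where $e:K\to K$ is a continuous injection and $v$ is a tree on $\mathbb N$. Codes form a standard Borel space.

The code $d$ denotes the set $\Gamma_d=e(j([v]))$, where $[v]$ is the set of infinite branches of $v$. The relation $y\in\Gamma_d$ is Borel, being an injective Borel image of a Borel set.

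Fix a code $d_\varnothing$ for the empty set. Translations of $K$, together with a fixed tree with one branch, give a Borel map $y\mapsto d_y$ with $\Gamma_{d_y}=\{y\}$.

The next lemma rests on the known fact that trees with one branch cannot be separated from trees with none by a Borel set (see Kechris 1995, 35.2). We include the argument.

**Lemma 6.2.** *Let $B$ be a Borel set of codes such that membership of $d$ in $B$ depends only on $\Gamma_d$. If $d_\varnothing\notin B$, then $d_y\in B$ for only countably many $y$.*

*Proof.* Otherwise the Borel set $\{y\mid d_y\in B\}$ contains $e(K)$ for some continuous injection $e$. The Borel set $B'=\{v\mid(e,v)\in B\}$ then contains every tree with exactly one branch and no tree without branches.

Every Borel $X\subseteq\mathbb N^{\mathbb N}$ is the projection of a closed subset of $\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$ with at most one point in each section (Kechris 1995, 13.7). Taking section trees exhibits $X$ as a continuous preimage of $B'$. The Borel hierarchy would therefore collapse. □

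The process $\mathbf S_1$ has labels $\{a\}\cup K$. Its states are $s$, $t$, $\bot$, a state $x_d$ for each code $d$, and a state $w_y$ for each $y\in K$. Its transitions are
$$\begin{aligned}
&s\xrightarrow{a}\textstyle\int\delta_{x_{d_y}}\,m(dy),\qquad t\xrightarrow{a}\delta_{x_{d_\varnothing}},\qquad w_y\xrightarrow{y}\delta_\bot,\\
&x_d\xrightarrow{y}\delta_{w_{y'}}\quad\text{if }y\neq y'\text{ or }y=y'\in\Gamma_d .
\end{aligned}$$

**Theorem 6.3.** *$\mathbf S_1$ is an NLMP with a Borel transition relation. Moreover, for all Borel $\Lambda\subseteq L_\tau$ and $\xi\subseteq\Delta(S)$, the states with a transition in $\Lambda\times\xi$ form a Borel set. The states $s$ and $t$ are traditionally, state and event bisimilar. However, the maximal probability of $\{ayy\mid y\in K\}$ is $1$ from $s$ and $0$ from $t$.*

*Proof.* The transition relation is clearly Borel. For $\Lambda\times\xi$, only the states $x_d$ need an argument. Consider the rectangle $(\Lambda\cap K)\times\{y'\mid\delta_{w_{y'}}\in\xi\}$. If it has a point off the diagonal, every $x_d$ has a transition in $\Lambda\times\xi$. Otherwise it is empty or a single point $(y,y)$, and $\{d\mid y\in\Gamma_d\}$ is Borel.

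Let $R$ be the least equivalence relation that relates $s$ to $t$, and $x_d$ to $x_{d'}$ whenever $\Gamma_d=\Gamma_{d'}$. Such states $x_d$ and $x_{d'}$ have the same visible transitions. By Lemma 6.2, the measures reached from $s$ and $t$ agree on every $R$-closed Borel set. So $R$ is a traditional bisimulation. The other two bisimilarities are coarser (D'Argenio et al. 2012, Theorem 4.6).

From $s$, a scheduler can choose the transition $x_{d_y}\xrightarrow{y}\delta_{w_y}$ and produce $ayy$. From $t$, the second and third labels always differ. □

The condition on rectangles shows that giving the labels a measurable structure does not repair the definition. The relation $R$ is coanalytic, so "analytic" cannot be replaced by "coanalytic" in Corollary 5.5.

### 6.3 NLMPs without Joint Measurability

The intrinsic description (R1)–(R2) of runs makes sense for any NLMP. Order $K$ lexicographically, and let $\chi$ be the indicator of a subset of $K$ that is not $m$-measurable. The structure $\mathbf S_2$ has labels $\{a,0,1\}$ and, for $y,z\in K$ and $i\in\{0,1\}$, the transitions
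$$\begin{aligned}
&s\xrightarrow{a}\textstyle\int\delta_{x_z}\,m(dz),&&x_z\xrightarrow{a}\delta_{w_{y,i}}\ \text{ if }y\ge z,\\
&t\xrightarrow{a}\textstyle\int\delta_{x'_z}\,m(dz),&&x'_z\xrightarrow{a}\delta_{w_{y,i}}\ \text{ if }y>z\text{ or }(y,i)=(z,\chi(z)).
\end{aligned}$$
In addition, $w_{y,i}$ emits the first bit of $y$ and moves to $w_{y',i}$, where $y'$ is the rest of $y$.

**Theorem 6.4.** *$\mathbf S_2$ is an NLMP in which a Borel traditional bisimulation relates $s$ and $t$, but $\mathrm{Tr}(s)\not\subseteq\mathrm{Tr}(t)$.*

*Proof.* The sets $T_a(x_z)$ and $T_a(x_z')$ are Borel and decrease with $z$. Hence, in either family, the $z$ for which a given set is hit form an initial segment of $K$, which is Borel. So $\mathbf S_2$ is an NLMP. Pairing $s$ with $t$, $x_z$ with $x'_z$, and $w_{y,0}$ with $w_{y,1}$ generates a Borel equivalence relation that is a traditional bisimulation.

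From $s$, choosing $y=z$ produces the trace $aay$ with $y$ of law $m$. A run from $t$ with this trace law passes through $x'_z$ and $w_{y,i}$, where $y\ge z$ and both have law $m$. Thus $y=z$, and so $i=\chi(z)$, almost surely. The law of $(z,i)$ is then concentrated on a Borel subset of the graph of $\chi$. This makes $\chi$ $m$-measurable, a contradiction. □

## 7 Concluding remarks

We have identified the relation that traces and composition impose on continuous nondeterministic processes with internal actions. It is decided by the context $\mathbf U$, and each failure of refinement is witnessed by a formula. For countably branching implementations it is forward similarity, as in the discrete theory. In general it is coarser, because a context draws its challenges from a measure, whereas a simulation must answer all of them at once.

The results also explain when bisimulation preserves traces. Maximal probabilities need not be Borel functions, and the closed Borel sets of a relation can be too few to control them. The closed universally measurable sets always suffice.

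We leave two questions open. First, $\mathbf S_1$ has uncountably many labels and the transition relation of $\mathbf S_2$ is not analytic. We do not know whether the original traditional bisimilarity preserves trace distributions on NLMPs that have both countably many labels and a Borel transition relation. Second, as in the discrete theory, $\sqsubseteq$ does not observe deadlock. It remains to characterize the precongruence for schedulers that are not allowed to stop.
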